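# Mean velocity of a dissipative particle in a periodic potential under chaotic noise: A Kramers law with slope-dependent temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean velocity of a dissipative particle in a wide, smooth periodic potential driven by an expanding Markov map. The chaotic noise acts as a heat bath whose temperature depends on the local slope of the potential. The resulting formula gives the exponentially small velocity with its prefactor, which is independent of the map, and locates the stalling gradient up to the inverse square of the period. We prove that tent map noise drives the particle in one and the same direction in every wide symmetric potential that does not trap it. Asymmetric unstable fixed points are not necessary for such a drift, and they do not determine its direction.

---

Chaotic sequences are often used in place of random noise, and their typical fluctuations are indeed Gaussian. Rare events retain more of the underlying dynamics. Hondou and Sawada [1,2] found that tent map noise, although uniformly distributed and $\delta$-correlated, moves a particle in one direction through a symmetric periodic potential, and even against a small load. For a sawtooth of height $h$ and period $2L$ they estimated the probability of crossing a barrier as [2,3]

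$$
P\sim\Lambda^{-L/(|\eta^*|-h/L)},\tag{1}
$$

where $\eta^*$ is an unstable fixed point of the map and $\Lambda$ is the modulus of the slope there. They proposed that an asymmetric distribution of fixed points is the condition for directed motion.

Later work produced perturbative expressions for the current [4,5], and large deviation theory gives the exponential order of transition times [6]. An exponential order leaves the velocity undetermined by a factor $e^{o(L)}$, and it does not by itself show which of the two directions wins. In this paper we derive the velocity with relative error $O(1/L)$, and we settle the direction for the tent map at all slopes.

The particle obeys the equation of Ref. [2],

$$
x_{n+1}=T_{\eta_n}(x_n)\equiv x_n-V'(x_n)+\xi_n,\qquad V(x)=L\,U(x/L)+ax .\tag{2}
$$

Here $U$ is smooth with period 2, $a$ is the average gradient, and $L$ is large. The sawtooth is treated later by comparison. The noise is $\xi_n=g(\eta_n)$ with $\eta_{n+1}=f(\eta_n)$. We take $f$ to be a mixing, uniformly expanding, piecewise $C^2$ Markov map with finitely many branches, and $g$ to be Lipschitz on each Markov interval. Brackets denote the average over the invariant density. With $\Xi_n=\xi_0+\dots+\xi_{n-1}$, we assume $\langle g\rangle=0$ and $\lim\langle\Xi_n^2\rangle/n>0$. The two noises of Ref. [2] are

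$$
\xi_{n+1}=2|\xi_n|-\tfrac12\quad\text{(tent map)},\qquad
\xi_{n+1}=2\xi_n-\tfrac12\operatorname{sign}\xi_n\quad\text{(Bernoulli shift)}.\tag{3}
$$

For large $L$ each $T_\eta$ is increasing and commutes with translation by $2L$. Hence the displacement after $n$ steps varies by at most $2L$ with $x_0$, and its maximum over $x_0$ is subadditive. By Kingman's theorem, $v=\lim x_n/n$ exists almost surely and in the mean, and is a constant (see also Ref. [7]). It is nonincreasing in $a$.

Let $\mathcal K$ be the Frobenius–Perron operator, normalized so that $\mathcal K1=1$ and $\langle\mathcal K\varphi\rangle=\langle\varphi\rangle$. We use the following standard facts [8]. On Hölder functions of the symbolic itinerary, the operator $\varphi\mapsto\mathcal K(e^{tg}\varphi)$ has, for each real $t$, a simple isolated leading eigenvalue $e^{Q(t)}$. It has a strictly positive eigenfunction $\psi_t$ and an eigenmeasure $\nu_t$, with $\nu_t(\psi_t)=1$ and $\psi_0=1$, all analytic in $t$. Moreover,

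$$
Q(t)=\lim_{n\to\infty}n^{-1}\ln\langle e^{t\Xi_n}\rangle ,\tag{4}
$$

and the derivatives of $Q$ at $0$ are the cumulants of $\Xi_n$ per step. Writing a dot for $d/dt$, one has $\ddot Q>0$ everywhere. As $t\to\pm\infty$, $\dot Q$ tends to $m_\pm$, the largest and smallest time averages of $g$.

The function $S(t)=Q(t)/t=\int_0^1\dot Q(qt)\,dq$ is analytic, has $\dot S>0$, and maps the real line onto $(m_-,m_+)$. Call its inverse $\theta$, so that

$$
Q(\theta(s))=s\,\theta(s),\qquad D(s)\equiv s/\theta(s)>0,\qquad D_0\equiv D(0)=\ddot Q(0)/2 .\tag{5}
$$

The quantity $D(s)$ will be the temperature felt on a slope $s$. Since $Q(t)-m_-t$ and $m_+t-Q(t)$ are increasing and vanish at $0$, there is $c>0$ such that

$$
|\theta(s)|\ge c/|s-m_\pm|\quad\text{for } s \text{ near } m_\pm .\tag{6}
$$

We suppose that $\max V'<m_+$; the case $\min V'>m_-$ follows by reflection. If $V'$ reaches $m_-$, we cut $\theta$ off. That is, we fix a large $R$, independent of $L$, and replace $\theta$ on $s<S(-R)$ by any smooth continuation with values $\le-R$, keeping $D=s/\theta$. Now define

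$$
\Phi(x)=\int_0^x\theta(V'(z))\,dz,\qquad j=1-e^{\Phi(2L)},\qquad
\rho(x)=\int_x^{x+2L}\frac{e^{\Phi(z)-\Phi(x)}}{D(V'(z))}\,dz,\qquad v_*(a)=\frac{j}{\bar\rho},\tag{7}
$$

where $\bar\rho$ is the mean of the positive periodic function $\rho$. One has $j=-V'\rho-D(V')\rho'$. Thus $v_*$ is the classical drift velocity of a diffusion with coefficient $D(V'(x))$ [9,10]. Our main result is the following.

*(I) Fix the noise, $U$, and a compact interval of gradients $a$ on which $\max V'<m_+$. There is a constant $C$ such that, for all large $L$ and all $a$ in the interval,*

$$
v(a)=(1+\epsilon)\,v_*(a')\quad\text{for some }\ |\epsilon|\le C/L,\quad |a'-a|\le C/L^2 .\tag{8}
$$

There may be any number of wells per period, and their extrema may be degenerate. The error in Eq. (8) is relative, so the formula remains informative when $v$ is exponentially small. It has two consequences.

*(II) Suppose also that $V'$ has exactly two zeros per period, both simple. Let $x_{\rm w}$ be a minimum of $V$, and let $x_-<x_{\rm w}<x_+$ be the adjacent maxima. Then $v=2L(P_+-P_-)$ with*

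$$
P_\pm=\frac{\sqrt{V''(x_{\rm w})\,|V''(x_\pm)|}}{2\pi}\;e^{-W_\pm}\,[1+O(1/L)],\qquad
W_\pm=\int_{x_{\rm w}}^{x_\pm}\theta(V'(x))\,dx .\tag{9}
$$

*(III) Suppose that $\max U'-\min U'<m_+-m_-$. Then the equation*

$$
\int_0^2\theta\big(U'(y)+a_c\big)\,dy=0\tag{10}
$$

*(without cutoff) has a unique solution. For large $L$, $v>0$ when $a<a_c-C/L^2$, and $v<0$ when $a>a_c+C/L^2$.*

The prefactor in Eq. (9) is exactly that of Kramers [11]. To leading order the chaotic map enters only through the exponent.

We now prove (I). The idea is to construct a coordinate in which the particle advances at an almost constant rate, and then to absorb the remaining error by a slight change of the gradient.

For a function $u(x,\eta)$, let $\mathcal Au(x,\cdot)$ be the result of applying $\mathcal K$ to $\eta\mapsto u(T_\eta^{-1}x,\eta)$. This operator is positive and preserves constants. If $u-\bar\rho x$ is bounded, then for any constant $c$,

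$$
u-\mathcal Au\ge c\ \Longrightarrow\ \bar\rho\,v\ge c,\qquad\qquad
u-\mathcal Au\le c\ \Longrightarrow\ \bar\rho\,v\le c .\tag{11}
$$

Indeed, the first hypothesis gives $u-\mathcal A^nu\ge nc$. Put $F_n=T_{\eta_{n-1}}\circ\dots\circ T_{\eta_0}$, set $x=0$, and average over $\eta$. This gives $-\bar\rho\langle F_n^{-1}(0)\rangle\ge nc-O(1)$. But $-F_n^{-1}(0)$ is the $n$-step displacement of the particle that ends at $0$, so its mean is $nv+o(n)$. The second implication is proved in the same way.

The eigenfunction may be multiplied by a positive factor $\chi(t)$ with $\chi(0)=1$, if $\nu_t$ is divided by the same factor. This adds $\dot\chi/\chi$ to $\nu_t(\dot\psi_t)$. We use this freedom to impose

$$
2\dot S\,\nu_t(\dot\psi_t)=t\dot S^2-\ddot S .\tag{12}
$$

Let $k_t=(\psi_t-1)/t$, which is analytic also at $t=0$. Differentiating the eigenvalue equation at $t=0$ gives $k_0-\mathcal Kk_0=\mathcal Kg$.

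The operator $\mathcal A$ always refers to the true gradient $a$, but we form the quantities in Eq. (7) with the gradient $a'=a+b$, where $|b|\le1/L$. Write $s(x)=U'(x/L)+a'$ and $t(x)=\theta(s(x))$. The first derivatives of these functions are $O(1/L)$ and their second derivatives are $O(1/L^2)$. Our coordinate is

$$
u(x,\eta)=\int_0^x\rho(z)\,dz-\rho\,k_t-j\,\frac{k_t-k_0}{s}+t'\rho\,w_t ,\tag{13}
$$

where $\rho,s,t,t'$ are evaluated at $x$, and $w_t(\eta)$ is analytic in $t$ and will be chosen below. The function $u-\bar\rho x$ is periodic, hence bounded. Let $\mathcal E$ denote any term bounded by a constant times $|j|/L+\rho(x)/L^2$, uniformly in $x,\eta,a,b$. We claim that

$$
u-\mathcal Au=j+b\,\rho\,\psi_t+\mathcal E .\tag{14}
$$

Fix $x$. Integrating $\rho'=-t\rho-j/D$ over a bounded distance $r$ gives

$$
\rho(x+r)=\rho\,e^{-tr}\big(1-\tfrac12t'r^2\big)-\frac js\,(1-e^{-tr})+\mathcal E .
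$$

Insert this in Eq. (13), together with $k_{t(x+r)}=k_t+t'r\dot k_t+O(L^{-2})$. With $H_t=\psi_t/t$, the result is

$$
u(x+r,\eta)=\int_0^x\rho+\rho\,\alpha(r)+j\,\beta(r)+t'\rho\,\big[\gamma(r)+e^{-tr}w_t\big]+\mathcal E,\tag{15}
$$

$$
\alpha=\frac{1-e^{-tr}\psi_t}{t},\qquad
\beta=\frac{\alpha-r+k_0}{s},\qquad
\gamma=\frac{e^{-tr}-1}{t^3}+e^{-tr}\Big(\frac{r^2}{2}H_t-r\dot H_t\Big).
$$

These coefficients come from expanding functions that are regular at $t=0$. Their singularities there are therefore removable, the error is uniform, and identities between them need only be checked for $t\neq0$.

Put $d=s-g(\eta)$ and $\mathcal M\varphi=\mathcal K(e^{-td}\varphi)$. By Eq. (2),

$$
T_\eta^{-1}x-x=d+s'd-b+O(L^{-2}).
$$

Use Eq. (15) at this value of $r$ and at $r=0$. Since $\partial_r\alpha=e^{-tr}\psi_t$ and $\gamma(0)=0$, we obtain

$$
u-\mathcal Au=j+\Big(\rho+\frac js\Big)\frac{\mathcal M\psi_t-\psi_t}{t}+b\rho\,\mathcal M\psi_t
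+\rho\,\big[t'(1-\mathcal M)w_t-t'\mathcal K\gamma(d)-s'\mathcal M(d\psi_t)\big]+\mathcal E .\tag{16}
$$

The leading term $j$ comes from the identity $\mathcal Kd+k_0-\mathcal Kk_0=s$.

Suppose first that the cutoff is not active at $x$, that is, $s\ge S(-R)$. Then $s=S(t)$ and $s'=\dot St'$. Equation (5) gives $\mathcal M\psi_t=\psi_t$ and $\nu_t\mathcal M=\nu_t$. So Eq. (14) holds provided that

$$
(1-\mathcal M)w_t=\Gamma_t\equiv\mathcal K\gamma(d)+\dot S\,\mathcal M(d\psi_t).
$$

Because the eigenvalue $1$ of $\mathcal M$ is simple and isolated, this equation has a solution analytic in $t$ if $\nu_t(\Gamma_t)=0$. To check this condition, differentiate $\mathcal K(e^{-\tau d}H_\tau)=e^{Q(\tau)-s\tau}H_\tau$ once and twice in $\tau$ at fixed $s$, set $\tau=t$, and apply $\nu_t$. Using $\dot Q-s=t\dot S$ and $\ddot Q=2\dot S+t\ddot S$, we find

$$
\nu_t(d\psi_t)=-t\dot S,\qquad
\nu_t(d^2H_t-2d\dot H_t)=\ddot S+t\dot S^2+2\dot S\,\nu_t(\dot\psi_t)=2t\dot S^2 ,\tag{17}
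$$

where the last equality is Eq. (12). The first term of $\gamma$ contributes $\nu_t(\mathcal M1-1)/t^3=0$. Hence $\nu_t(\Gamma_t)=t\dot S^2-t\dot S^2=0$. This defines $w_t$ for every real $t$ and proves Eq. (14) at such points.

Suppose next that $s(x)\le S(-R)$. If $R$ was chosen large enough, then

$$
\Phi(x+r)-\Phi(x)\le-r\qquad(0\le r\le2L).\tag{18}
$$

This is clear if $t\le-1$ throughout $[x,x+r]$. Otherwise the slope passes from $S(-R)$ to $S(-1)$ inside that interval. Since $|s'|\le C_1/L$, the passage contributes at most $-(L/C_1)\int_{S(-R)}^{S(-1)}|\theta(q)|\,dq$ to the left side. The rest contributes at most $2L\max(t,0)$, which is bounded by a multiple of $L$ independent of $R$. By Eq. (6) the integral diverges as $R\to\infty$, so the total is below $-2L$ for large $R$.

Equation (18) gives $j=1+O(e^{-2L})$. It also allows us to freeze the coefficients in the integral for $\rho(x)$, because both the true and the frozen exponent are at most $-r$ and they differ by $O(r^2/L)$. Thus

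$$
\rho(x)=\int_0^\infty e^{tr}\,dr/D+O(1/L)=-j/s+O(1/L).
$$

Every term of Eq. (16) after the first is now $O(j/L)$, and so is $b\rho\psi_t$. Equation (14) therefore holds at these points too.

To finish, note that $\psi_t$ is bounded below on the compact range of $t$. Take $b=\pm C_2/L^2$, with $C_2$ so large that $|b|\rho\psi_t$ dominates the part $\rho/L^2$ of $\mathcal E$. Equations (11) and (14) give

$$
v(a)\ge\Big(v_*-\frac CL|v_*|\Big)\Big|_{a+C_2/L^2},\qquad
v(a)\le\Big(v_*+\frac CL|v_*|\Big)\Big|_{a-C_2/L^2}.
$$

The continuous function $(1+\epsilon)v_*(a')$ thus takes values on both sides of $v(a)$ in the rectangle of Eq. (8). This proves (I).

For (II), write $2L\bar\rho$ as a double integral over $x$ and $z$. The exponent $\Phi(z)-\Phi(x)$ has a unique maximum $W_+$ per period. It is attained at $(x_{\rm w},x_+)$, and it is interior and nondegenerate, with $\Phi''=V''/D_0$ at both points. Laplace's method gives

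$$
2L\bar\rho=2\pi e^{W_+}\,|V''(x_{\rm w})V''(x_+)|^{-1/2}\,[1+O(1/L)],
$$

the factors $D_0$ having cancelled. Also $j=1-e^{W_+-W_-}$. Replacing $a'$ by $a$ changes $W_\pm$ by $O(1/L)$ only, and Eq. (9) follows. If the cutoff is active, Eq. (18) gives $W_-\ge W_++2L$, and $P_-$ is negligible.

For (III), the left side of Eq. (10) is strictly increasing on the open interval of gradients where it is defined. By Eq. (6) and the Lipschitz continuity of $U'$, it tends to $-\infty$ and $+\infty$ at the two ends. So $a_c$ exists and is unique, and $v_*(a')$ has the sign of $a_c-a'$. The assertion follows from (I) and the monotonicity of $v$.

We turn to symmetric potentials, $U(-y)=U(y)$, with $U$ nonconstant. At $a=0$, and without cutoff,

$$
\Phi(2L)=L\int_0^1\big[\theta(U')+\theta(-U')\big]\,dy .
$$

If $Q$ is even, then $\theta$ is odd and $a_c=0$. If $Q$ is not even, the analytic function $\theta(s)+\theta(-s)$ has a fixed sign for small $s\ne0$, so $a_c\ne0$ for every sufficiently gentle potential. Hence *the noise can carry a load independent of $L$ in some symmetric potential with slopes in $(m_-,m_+)$ if and only if $Q$ is not even.* When the third cumulant per step, $\kappa_3=\dddot Q(0)$, is nonzero, the expansion $\theta=s/D_0-\kappa_3s^2/(6D_0^3)+O(s^3)$ gives

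$$
a_c=\frac{\kappa_3}{6D_0^2}\;\overline{U'^2}\;\big[1+O(\max|U'|)\big],\tag{19}
$$

where the bar is the mean over a period.

The cumulant is explicit for a map of $[-\frac12,\frac12]$ with $M$ inverse branches $\xi\mapsto c_i+e_i\xi/M$, where $e_i=\pm1$ and $\sum e_i=0$. Here $\mathcal K\xi=0$, so the noise is white and $D_0=1/24$. Also $\mathcal K\xi^2=\xi^2/M^2+2E\xi/M+\text{const}$, with $E=M^{-1}\sum c_ie_i$. The only triple correlations that can be nonzero are therefore those of the form $\langle\xi_0^2\xi_n\rangle$ with $n\ge1$, and

$$
\langle\xi_0^2\xi_n\rangle=\frac{E\,M^{1-2n}}{6},\qquad
\kappa_3=3\sum_{n\ge1}\langle\xi_0^2\xi_n\rangle=\frac{E\,M}{2(M^2-1)} .\tag{20}
$$

The tent map has $M=2$, $E=1/4$ and $\kappa_3=1/12$. Its extreme averages are its fixed points, $m_+=1/2$ and $m_-=-1/6$, because $\xi_n\le\frac12$ and $2\xi_n+\xi_{n+1}\ge-\frac12$. For this map the sign of the drift can be found without any expansion in the slope.

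*(IV) Let the noise be generated by the tent map or by any of its iterates, and let $U$ be symmetric and nonconstant. If $\max|U'|<1/2$, there is $a_0>0$ such that $v>0$ for all $a\le a_0$ and all large $L$. If $\max|U'|\ge1/2$, then $v=0$ at $a=0$.*

The signs $\sigma_n=\operatorname{sign}\xi_n$ of a tent map orbit are independent fair coins, and $\xi_n=\sigma_n(\frac14+\frac12\xi_{n+1})$. Therefore

$$
\xi_n=\sum_{k\ge0}2^{-k-2}\,\sigma_n\sigma_{n+1}\cdots\sigma_{n+k}.\tag{21}
$$

For the map and for each iterate, $\Xi_n$ is thus a ferromagnetic Ising energy $\sum_BJ_B\sigma_B$, where $\sigma_B=\prod_{i\in B}\sigma_i$, $J_B\ge0$ and $\sum J_B<\infty$. We apply Ginibre's duplication argument [12]. Let $Z(t)=\langle e^{t\Xi_n}\rangle$, and let $\Xi_n'$ be an independent copy of $\Xi_n$. Then

$$
Z(t)Z(-t)\,\frac{d}{dt}\ln\frac{Z(t)}{Z(-t)}=\big\langle(\Xi_n+\Xi_n')\,e^{t(\Xi_n-\Xi_n')}\big\rangle .
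$$

Write the spins of the copy as $\sigma_i\tau_i$, with independent fair signs $\tau_i$. For fixed $\tau$, both sums $\Xi_n\pm\Xi_n'=\sum_BJ_B(1\pm\tau_B)\sigma_B$ have nonnegative coefficients. Every monomial in $\sigma$ has mean $0$ or $1$, so expanding the exponential shows that the right side is nonnegative for $t\ge0$.

It follows that $Q(t)-Q(-t)$ is nondecreasing for $t\ge0$. Near $0$ it equals $\kappa_3t^3/3+O(t^5)$. For the $N$th iterate, Eq. (20) gives $\kappa_3=3\sum_{n\ge1}4^{-Nn}/12=1/[4(4^N-1)]>0$. Consequently

$$
Q(t)>Q(-t)\quad(t>0),\qquad\qquad \theta(s)+\theta(-s)<0\quad(0<s<|m_-|).\tag{22}
$$

The second inequality follows from the first by taking $t=-\theta(-s)$, for which $S(t)>-S(-t)=s$.

If $\max|U'|<|m_-|$, Eq. (22) gives $\Phi(2L)/L<0$ at $a=0$. If $|m_-|\le\max|U'|<1/2$, Eq. (18) gives the same conclusion. The ratio $\Phi(2L)/L$ is independent of $L$ and continuous in $a$, so (I) proves the first part of (IV). For the second part, $|\xi_n|\le\frac12$ and $T_\eta$ is increasing. A point with $V'\ge\frac12$ can then never be crossed to the right, nor its mirror image to the left.

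These results also give the exponent for the sawtooth of Ref. [2], whose slopes are $a\pm\mu$ with $\mu=h/L$ fixed. Suppose that $|a|<\mu$ and $a+\mu<m_+$. Suppose also that either $a-\mu\le m_-$ or $\theta(a+\mu)+\theta(a-\mu)<0$. Then, almost surely, both $\liminf x_n/n$ and $\limsup x_n/n$ have the form

$$
\exp\big[-L\,\theta(\mu+a)+o(L)\big].\tag{23}
$$

To see this, choose smooth slopes $s_1\le V'\le s_2$, with values in $[a-\mu,a+\mu]$ and two simple zeros per period, that differ from $V'$ on a fraction $\delta$ of the period. The two smooth maps are increasing, so by induction their orbits enclose the sawtooth orbit. For both, (II) applies with $W_+=L[\theta(\mu+a)+O(\delta)]$, and $P_-$ is negligible when $\delta$ is small. Let $L\to\infty$ and then $\delta\to0$.

By Eq. (22), Eq. (23) holds for the tent map at $a=0$ and every $0<\mu<1/2$, and we can compare it with Eq. (1). The configuration with all spins positive, and the inequality $\xi_n\le(1+\sigma_n)/4$, give $t/2-\ln2\le Q(t)\le\ln[(1+e^{t/2})/2]$ for $t>0$. Hence

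$$
\ln2-\ln\big(1+e^{-\theta(\mu)/2}\big)\le\big(\tfrac12-\mu\big)\,\theta(\mu)\le\ln2 .\tag{24}
$$

The fixed-point exponent $\ln2/(\frac12-\mu)$ is therefore an upper bound on the true one, and their ratio tends to 1 in the steep limit $\mu\to\frac12$. On gentle slopes it fails: $\theta(\mu)=24\mu+O(\mu^2)$ tends to zero, whereas Eq. (1) gives $2\ln2$.

The slopes simulated in Ref. [2], $\mu=0.1$ and $a=0.005$, satisfy the hypotheses of Eq. (23). Indeed, Eq. (24) gives $\theta(0.105)<1.8$. With $\varphi=e^{0.3\xi}$, the ratio $\mathcal K(e^{-1.8\xi}\varphi)/\varphi=e^{-0.3\xi}\cosh(0.375+0.75\xi)$ is convex and is at most $e^{0.15}$ at $\xi=\pm\frac12$. So $Q(-1.8)\le0.15$, which implies $\theta(-0.095)<-1.8$. The uphill motion observed there is thus proved for all sufficiently wide potentials with those slopes.

It remains to examine whether the fixed points decide the direction for other maps. For the Bernoulli shift, $\xi_n=\sigma_n/2+\xi_{n+1}-\xi_n$. Hence $Q(t)=\ln\cosh(t/2)$ is even, and $a_c=0$ in symmetric potentials, as its symmetric fixed points suggest. Two examples show that this agreement is not general. Both noises are uniformly distributed and white.

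In the first example, let $\eta_n=\sum_{k\ge0}2^{-k-2}\sigma_{n+k}$ follow the Bernoulli shift, and put

$$
\xi_n=\tfrac14\sigma_n+\sum_{k\ge1}J_k\,\sigma_n\sigma_{n+k},\qquad J_1=\tfrac18,\qquad J_k=-2^{-k-2}\quad(k\ge2).\tag{25}
$$

On the four quarters of $[-\frac12,\frac12]$, from left to right, $g(\eta)$ equals $\eta+\frac14$, $\eta-\frac14$, $\frac14-\eta$ and $\frac34-\eta$. This is an isometric rearrangement of the quarters. So $\xi_n$ is uniformly distributed and itself obeys a piecewise linear map with slopes $\pm2$. Its fixed points are $g(\pm\frac12)=\pm\frac14$, which are symmetric and have equal multipliers. The noise is white because different $\xi_n$ share no spin monomial.

Three monomials have a product of nonzero mean only if they form a bond with its two sites, or a triangle of bonds. Since $\sum J_k=0$ and $\sum2^{-k}J_k=1/24$,

$$
\kappa_3=6\Big[\tfrac1{16}\sum_kJ_k+\sum_{k,l}J_kJ_lJ_{k+l}\Big]=-\tfrac32\Big(\sum_k2^{-k}J_k\Big)^2=-\tfrac1{384}.
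$$

By Eq. (19) and (III), this noise drives the particle to the left in every gentle, wide, symmetric potential.

In the second example, take $M=8$, $c_i=(2i-9)/16$ and $(e_1,\dots,e_8)=(-,+,+,+,-,-,-,+)$. The extreme fixed points are $1/2$ and $-7/18$, and all multipliers have modulus 8, so Eq. (1) predicts motion to the right. But $E=-1/32$, and Eq. (20) gives $\kappa_3=-1/504$. In gentle symmetric potentials the particle moves to the left.

For the same map $m_+=1/2$, while $m_-\ge-7/16$ because each value below $-7/16$ is followed by a positive one. So when $7/16\le\max|U'|<1/2$, Eq. (18) and (I) give motion to the right. The current reverses when only the amplitude of a symmetric potential is changed. No rule based on the map alone can therefore give its direction.

Finally, consider the weakening of the drift under the $N$th iterate of the tent map, which was observed in Ref. [2]. By (IV) the direction is the same for every $N$. By Eq. (19), the stalling gradient in a gentle symmetric potential is

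$$
a_c=\frac{24\,\overline{U'^2}}{4^N-1}\,\big[1+O(\max|U'|)\big].\tag{26}
$$

To leading order in the slope, the load that the noise can carry decays as the inverse square of the expansion rate $\Lambda=2^N$.

Several ingredients of this work have appeared before. Hänggi *et al.* [13] attributed the effect of Ref. [2] to nonvanishing odd cumulants, and Chialvo, Dykman and Millonas [14] discussed it as transport by a non-Gaussian noise. Chew and Ting [4], and the same authors with Lai [5], treated the current and the escape rate perturbatively. Smith [15] obtained $Q$ for the doubling map and as a power series for the tent map, including the cumulants and the values of $m_\pm$ used above.

The exponent $W_\pm$ is the one-dimensional quasipotential of large deviation theory. Kifer [6] established that theory for transition times, at logarithmic accuracy, in a much more general setting. Bakhtin [16] obtained finer asymptotics for the position at a fixed slow time, and Deser *et al.* [17] recently studied a Kramers law for chaotic forcing. Our coordinate (13) is a perturbed test function of WKB type, and formal WKB prefactors are familiar for Markov switching noise [18]. To our knowledge, the estimate (8), the proof of the prefactor in Eq. (9) for deterministic noise, the direction theorem (IV) and the two examples are new.

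Our statements are asymptotic in $L$, and we have not computed how large $L$ must be. For the sawtooth we have determined the exponent but not the prefactor. The quantities $P_\pm$ are the two terms of the net current; we have made no claim about the distribution of individual escape times.

In this paper we have shown that a wide periodic potential responds to chaotic noise as it would to a nonuniform temperature. This connects two known mechanisms of directed transport. Magnasco's ratchet [19] uses an asymmetric potential and a correlated force, while Büttiker's [9] uses a temperature modulated out of phase with the potential. A chaotic noise with $Q(t)\neq Q(-t)$ supplies such a modulation by itself, since the two flanks of a symmetric barrier are held at the different temperatures $D(s)$ and $D(-s)$.

---

[1] T. Hondou, J. Phys. Soc. Jpn. **63**, 2014 (1994).

[2] T. Hondou and Y. Sawada, Phys. Rev. Lett. **75**, 3269 (1995); arXiv:chao-dyn/9510011.

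[3] T. Hondou and Y. Sawada, Phys. Rev. E **54**, 3149 (1996); arXiv:chao-dyn/9607004.

[4] L. Y. Chew and C. Ting, Phys. Rev. E **69**, 031103 (2004).

[5] L. Y. Chew, C. Ting, and C. H. Lai, Phys. Rev. E **70**, 045203 (2004).

[6] Y. Kifer, Invent. Math. **110**, 337 (1992); Mem. Amer. Math. Soc. **201**, No. 944 (2009), arXiv:0710.2405.

[7] W. Li and K. Lu, Trans. Amer. Math. Soc. **360**, 5509 (2008).

[8] W. Parry and M. Pollicott, Astérisque **187–188** (1990), Chaps. 2–4.

[9] M. Büttiker, Z. Phys. B **68**, 161 (1987).

[10] P. Reimann, Phys. Rep. **361**, 57 (2002), which reviews Stratonovich's formula for the drift velocity.

[11] H. A. Kramers, Physica **7**, 284 (1940).

[12] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[13] P. Hänggi, R. Bartussek, P. Talkner, and J. Łuczka, Europhys. Lett. **35**, 315 (1996).

[14] D. R. Chialvo, M. I. Dykman, and M. M. Millonas, Phys. Rev. Lett. **78**, 1605 (1997).

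[15] N. R. Smith, Phys. Rev. E **106**, L042202 (2022); arXiv:2204.04652.

[16] V. I. Bakhtin, Proc. Steklov Inst. Math. **244**, 58 (2004).

[17] J. Deser, R. Römer, N. Boers, and C. Kuehn, arXiv:2505.18904.

[18] J. P. Keener and J. M. Newby, Phys. Rev. E **84**, 011918 (2011).

[19] M. O. Magnasco, Phys. Rev. Lett. **71**, 1477 (1993).
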